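# A short proof of the Mischaikow–Wanner sampling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mischaikow and Wanner bounded the probability that a suitably chosen nonuniform grid miscounts the components of the excursion sets of a Gaussian process. We give a short, self-contained proof with the same constant. It uses one Gaussian regression and a substitution in one variable. The proof also identifies the regularity that controls the remainder. An appendix, not needed for the proof, shows that some regularity of this kind is necessary.

## 1. Introduction

### Setting

Throughout we make the following assumption.

**(H)** The process $u$ is centred Gaussian on $[a,b]$, with almost surely $C^2$ paths. The matrix $\mathcal R(x)=(R_{kl}(x))_{0\le k,l\le2}$, where $R_{kl}(x)=\mathbb E\,u^{(k)}(x)u^{(l)}(x)$, is positive definite for every $x$. The deterministic threshold $\mu$ is of class $C^2$.

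Put $f=u-\mu$ and $N^\pm=\{x:\pm f(x)\ge0\}$. A grid $a=x_0<\dots<x_M=b$ has cells $I_k=[x_{k-1},x_k]$ of lengths $\delta_k$. With $x_{M+1}=b$, it gives the approximations
$$Q^\pm=\bigcup\{[x_k,x_{k+1}]:\ \pm f(x_k)\ge0,\ 0\le k\le M\}.$$
Let $\beta_0$ denote the number of components. The grid *fails* if $\beta_0(N^+)\ne\beta_0(Q^+)$ or $\beta_0(N^-)\ne\beta_0(Q^-)$.

Following [8], define the minors
$$D=R_{00}R_{11}-R_{10}^2,\qquad D_1=R_{10}R_{21}-R_{11}R_{20},\qquad D_2=R_{00}R_{21}-R_{10}R_{20},$$
and the functions
$$A=\frac{(D_1\mu-D_2\mu'+D\mu'')^2}{D\det\mathcal R},\qquad B=\frac{(R_{10}\mu-R_{00}\mu')^2+D\mu^2}{2R_{00}D},$$
$$C=\frac{\det\mathcal R}{48\pi D^{3/2}}\,(1+A)\,e^{-B}.$$
Let $K=\int_a^bC^{1/3}$. The *guided grid* is the one with $\int_{I_k}C^{1/3}=K/M$ for every $k$.

### Previous results

The main theorem of Mischaikow and Wanner [8, Theorem 1.4] assumes (H), $\mu\in C^3$, and that the covariance $R(x,y)=\mathbb E\,u(x)u(y)$ is "three times continuously differentiable" near the diagonal. It states that the guided grid satisfies
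$$\mathbb P(\text{failure})\le \frac{K^3}{M^2}+O(M^{-3}).\tag{1}$$
This extends their result for stationary periodic processes [7].

Their proof has three parts:

- a dyadic reduction to three-point sign patterns, going back to Dunnage [5];
- an asymptotic formula for orthant probabilities of degenerating Gaussian vectors;
- expansions of the eigenvalues and eigenvectors of a $3\times3$ covariance matrix, using the Newton polygon.

A separate theorem is quoted to exclude double zeros.

I know of no other published proof of (1). The standard alternative would be to bound the second factorial moment of the number of zeros in a cell by the two-point Kac–Rice formula [2, Theorem 3.2]. Beliaev and Muirhead [3] use Kac–Rice formulas to validate discretisations of stationary planar fields. For centred stationary processes, Ancona and Letendre [1, Theorem 1.13] use divided differences to find the two-point density near the diagonal; in our notation it is asymptotic to $6C|s-t|$. That route needs both the Kac–Rice theorem and an analysis of a conditioning that degenerates on the diagonal.

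### What is new

**Theorem 1.** *Assume (H). There is a constant $L$, depending only on the law of $u$ and on $\mu$, such that every grid satisfies*
$$\mathbb P(\text{failure})\le\sum_{k=1}^M\Big(\delta_k^3\max_{I_k}C+L\delta_k^4\Big),\tag{2}$$
*and the guided grid satisfies*
$$\mathbb P(\text{failure})\le\frac{K^3}{M^2}+\frac{L}{M^3}\Big(1+\sum_{k=1}^M\big(\max_{I_k}C-\min_{I_k}C\big)\Big).\tag{3}$$
*In particular, (1) holds whenever $C$ has bounded variation. Under (H) alone, it holds with remainder $o(M^{-2})$.*

The main contribution is the proof, in Section 2. It conditions at a single point, where nothing degenerates. It uses no dyadic decomposition, orthant asymptotics, eigenvalue expansion, Kac–Rice formula or theorem on double zeros.

Theorem 1 contains the Mischaikow–Wanner theorem. Their differentiability hypothesis has two possible readings, and we settle both.

* **Three derivatives in each variable.** Then $\mathcal R$ is $C^1$. Since $\mu\in C^3$, the function $C$ is $C^1$, and Theorem 1 gives (1). The proof in [8] itself needs $C\in C^1$, because its condition (A3) requires $3C/4$ to be continuously differentiable. So Theorem 1 covers every case to which that proof applies.

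* **Three derivatives in total.** Then $R_{22}$ and $C$ need only be continuous. Under this reading the remainder $O(M^{-3})$ is false, and the remainder $o(M^{-2})$ of Theorem 1 is the best possible. This is the content of the next theorem, proved in the appendix.

**Theorem 2.** *Let $\rho_M\to0$. There is a process on $[0,1]$ satisfying (H) with $\mu=0$ and $R\in C^4([0,1]^2)$, whose guided grid satisfies*
$$\mathbb P(\text{failure})>\frac{K^3+\rho_M}{M^2}\qquad\text{for infinitely many }M.$$

The ingredients of the proof of Theorem 1 are classical. The reduction to one zero per cell is from [7], and Gaussian regression is a standard tool for crossings [2]. Measuring the lines that meet a curve goes back to Crofton [4]; see [6] for its use with random zeros. Inequality (7) below is the elementary half of the counting identity behind the formulas of Kac and Rice.

## 2. Proof of Theorem 1

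Write $\|W\|=(\mathbb EW^2)^{1/2}$. Constants in $O(\cdot)$ are deterministic and depend only on the law of $u$ and on $\mu$.

For jointly Gaussian variables, almost sure convergence implies $L^2$ convergence. Hence $f,f',f''$ are jointly Gaussian, and $x\mapsto f(x)$ is $C^2$ as a map into $L^2(\mathbb P)$.

Let $V_x=(f(x),f'(x))^{\mathsf T}$, with covariance matrix $\Sigma_x$ and density $p_x$. By compactness, $\Sigma_x$ is uniformly positive definite. So $V_x$ (in $L^2$), $\Sigma_x^{-1}$ and $p_x(0)$ are Lipschitz in $x$, and the densities $p_x$ have a common Lipschitz constant on $\mathbb R^2$.

### Step 1. Failure requires a crossing in the wrong direction

Call a closed interval $I$ with midpoint $c$ *bad* if
$$f(t)=0\quad\text{and}\quad f'(t)f'(c)\le0\qquad\text{for some }t\in I.$$
If $I$ is not bad, all zeros of $f$ in $I$ are simple and are crossed in the same direction. Hence there is at most one.

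Almost surely $f$ is nonzero at the grid points. Then $\beta_0(Q^\pm)$ is the number of maximal runs of sign $\pm$ in the sequence $f(x_0),\dots,f(x_M)$. If no cell is bad, the zeros of $f$ cut $[a,b]$ into intervals of alternating sign, each containing a grid point. These intervals correspond one-to-one to the runs, so the grid does not fail. Therefore
$$\mathbb P(\text{failure})\le\sum_k\mathbb P(I_k\text{ is bad}).\tag{4}$$

### Step 2. The meaning of $C$

Subtract from $f''(x)$ its linear dependence on $V_x$:
$$Z_x=f''(x)-\operatorname{Cov}(f''(x),V_x)\,\Sigma_x^{-1}V_x=\frac{D_1f-D_2f'+Df''}{D}(x).$$
The variance of $Z_x$ is the Schur complement $\det\mathcal R/D$. Its mean is $-(D_1\mu-D_2\mu'+D\mu'')/D$. Hence $\|Z_x\|^2=(1+A)\det\mathcal R/D$. The formula for a bivariate normal density gives $p_x(0)=e^{-B}/(2\pi\sqrt D)$. Thus
$$C(x)=\tfrac1{24}\,p_x(0)\,\|Z_x\|^2.\tag{5}$$
In particular, $C$ is continuous and positive.

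### Step 3. The probability of a bad interval

**Proposition 3.** *Every closed interval $I\subset[a,b]$ of length $\delta$ satisfies*
$$\mathbb P(I\text{ is bad})\le\delta^3\max_IC+O(\delta^4).$$

*Proof.* We may assume that $\delta$ is small. Let $c$ be the midpoint of $I$, and put $X=f(c)$, $Y=f'(c)$. Define deterministic functions $\phi,\psi$ and a process $g$ by
$$(\phi(t),\psi(t))=\operatorname{Cov}(f(t),V_c)\,\Sigma_c^{-1},\qquad f=X\phi+Y\psi+g.$$
The Gaussian process $g$ is uncorrelated with $(X,Y)$, hence independent of it. By construction,
$$\phi(c)=\psi'(c)=1,\qquad\phi'(c)=\psi(c)=g(c)=g'(c)=0,$$
and $\phi''$, $\psi''$ and $\|g''\|$ are $O(1)$. Put
$$\tau=\psi/\phi,\qquad G=-g/\phi,\qquad q=G'/\tau'.$$
Taylor's formula gives, uniformly on $I$,
$$\phi,\ \tau'=1+O(\delta),\qquad \tau,\ \|G\|,\ \|g'\|=O(\delta),\qquad\|q+g'\|=O(\delta^2).\tag{6}$$
In particular, the denominators $\phi$ and $\tau'$ are positive.

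Fix $g$, and let $h_y=G-y\tau$ for $y\in\mathbb R$. Then $f=\phi\cdot(X-h_Y)$ and $h_y'=\tau'\cdot(q-y)$. At a zero of $f$ we therefore have $f'=\phi\,\tau'\cdot(Y-q)$. So $I$ is bad exactly when
$$X\in h_Y(J_Y),\qquad\text{where }J_y=\{t\in I:\ y\,(y-q(t))\le0\}.$$
The condition $t\in J_y$ says that $y$ lies between $0$ and $q(t)$.

For $h\in C^1(I)$, compact $J\subset I$ and continuous $p\ge0$, we have
$$\int_{h(J)}p(x)\,dx\le\int_Jp(h(t))\,|h'(t)|\,dt.\tag{7}$$
For an interval $J$, this follows by substituting $x=h(t)$ between a minimum point and a maximum point of $h$. In general, cover $J$ by finitely many disjoint intervals that exceed it by arbitrarily small measure.

By independence and (7),
$$\mathbb P(I\text{ is bad}\mid g)\le\int_{\mathbb R}\int_{J_y}p_c(h_y(t),y)\,\tau'(t)\,|q(t)-y|\,dt\,dy.$$
For $t\in J_y$ we have $|y|\le|q(t)|$, so the density here is $p_c(0)+O(|q(t)|+|G(t)|)$. The integral of $|q-y|$ over $y$ between $0$ and $q$ is $q^2/2$. Integrating first in $y$ and then taking expectations, we get
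$$\begin{aligned}
\mathbb P(I\text{ is bad})&\le\frac12\int_I\tau'\;\mathbb E\Big[q^2\big(p_c(0)+O(|q|+|G|)\big)\Big]\,dt\\
&=\frac{p_c(0)}2\int_I\|g'(t)\|^2\,dt+O(\delta^4).
\end{aligned}$$
The last step uses (6), Cauchy–Schwarz, and the bound $\mathbb Eq^4\le3\|q\|^4$ for the Gaussian variable $q(t)$.

Since $g'(c)=0$, we have $\|g'(t)\|\le|t-c|\max_{r\in I}\|g''(r)\|$. Also $\int_I(t-c)^2dt=\delta^3/12$. Hence
$$\mathbb P(I\text{ is bad})\le\frac{\delta^3}{24}\,\max_{r\in I}\,p_c(0)\|g''(r)\|^2+O(\delta^4).$$
Finally, $g''(r)=f''(r)-\operatorname{Cov}(f''(r),V_c)\Sigma_c^{-1}V_c$. This is the formula for $Z_r$ with $V_c,\Sigma_c$ in place of $V_r,\Sigma_r$. By the Lipschitz bounds, $\|g''(r)-Z_r\|=O(\delta)$ and $p_c(0)=p_r(0)+O(\delta)$. Now (5) completes the proof. ∎

### Step 4. Summation

Proposition 3 and (4) give (2). On the guided grid,
$$\delta_k^3\min_{I_k}C\le\Big(\int_{I_k}C^{1/3}\Big)^3=\frac{K^3}{M^3},$$
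and in particular $\delta_k=O(1/M)$. Substituting these two bounds into (2) gives (3).

The sum in (3) is at most the total variation of $C$. It is always $o(M)$, because $C$ is uniformly continuous. This proves Theorem 1. ∎

## 3. The auxiliary criterion of Mischaikow and Wanner

In [8], the bound (1) is deduced from a criterion for general continuous processes [8, Theorem 1.2]. We did not need it. For completeness we record it with a condensed version of the original argument.

Let $f$ be a continuous process with the following properties.

* For each $x$, $\mathbb P(f(x)=0)=0$.
* Almost surely, $f$ takes both signs in every neighbourhood of each interior zero.
* The values $f(x),f(x+\delta/2),f(x+\delta)$ alternate in sign with probability at most $C_0(x)\delta^3+C_1\delta^4$, where $C_0>0$ is of class $C^1$.

Then (1) holds with $C=\frac43C_0$.

Indeed, suppose that a cell $I$ of length $\delta$ contains two zeros. Almost surely, some dyadic subdivision of $I$ then shows at least two sign changes, while the endpoints show at most one. At a bisection where this number increases, three equally spaced points have alternating signs. The probability of this is at most
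$$\sum_{n\ge0}2^n\Big((\delta/2^n)^3\max_IC_0+C_1(\delta/2^n)^4\Big)=\tfrac43\,\delta^3\max_IC_0+\tfrac87\,C_1\delta^4 .$$
The count of runs in Step 1 and the summation in Step 4 finish the argument.

## Appendix. Proof of Theorem 2

We add small oscillations in resonance with the grid. Take $[a,b]=[0,1]$ and $\mu=0$, and consider processes
$$u(x)=\xi_0+\xi_1x+v(x),\qquad v(x)=\eta_0\frac{x^2}2+\sum_{j\ge1}\eta_jw_j(x).\tag{8}$$
The coefficients are independent standard normal variables. The $w_j$ are smooth, with $\sum_j\|w_j\|_{C^2}<\infty$. Such a process has $C^2$ paths. It satisfies (H), because its first three terms already give a positive definite $\mathcal R$.

Let $F_M(u)$ be the event that some cell of the guided grid of $u$ has three interior points at which $u$ has strictly alternating signs. Inserting these points into the grid increases the number of runs of each sign. So, almost surely on $F_M(u)$, we have $\beta_0(N^\pm)>\beta_0(Q^\pm)$ for both signs.

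**Lemma 4.** *Let $u$ be a finite sum of the form (8), and let $\eta$ be an independent standard normal variable. For all sufficiently small $\varepsilon>0$ there are smooth functions $w=w_{\varepsilon,M}$ such that*
$$\sup|w^{(i)}|=O(\varepsilon M^{i-2})\qquad(0\le i\le4),$$
*with constants depending only on the law of $u$, and such that $\tilde u=u+\eta w$ satisfies*
$$\liminf_{M\to\infty}\Big(M^2\,\mathbb P(F_M(\tilde u))-K(\tilde u)^3\Big)>0.$$

*Proof.* Let $C,K,p_x,Z_x$ refer to $u$. Put
$$\sigma(x)=\|Z_x\|,\qquad\Phi(x)=\frac1K\int_0^xC^{1/3},\qquad s=M\Phi(x),\qquad w=-\frac{\varepsilon\sigma\sin\pi s}{(\pi M\Phi')^2}.$$
The functions $\sigma$ and $\Phi'$ are smooth and positive, so the derivative bounds hold. Moreover,
$$w'=-\frac{\varepsilon\sigma\cos\pi s}{\pi M\Phi'}+O(\varepsilon M^{-2}),\qquad w''=\varepsilon\sigma\sin\pi s+O(\varepsilon M^{-1}).$$

*The new grid.* The perturbation adds $w^{(k)}w^{(l)}$ to $R_{kl}$. This is $O(\varepsilon^2/M)$ unless $k=l=2$. By (5), the function $\tilde C$ belonging to $\tilde u$ satisfies
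$$(\tilde C/C)^{1/3}=(1+\varepsilon^2\sin^2\pi s)^{1/3}+O(\varepsilon^2/M).$$
In the coordinate $s\in[0,M]$, the grid points $s_k$ of $\tilde u$ divide this weight equally. Its integral over any unit interval is $m+O(\varepsilon^2/M)$, where $m=\int_0^1(1+\varepsilon^2\sin^2\pi s)^{1/3}ds$. Hence $s_k-s_{k-1}=1+O(\varepsilon^2/M)$, and so $s_k=k+O(\varepsilon^2)$. By Jensen's inequality,
$$\lim_{M\to\infty}K(\tilde u)^3=K^3m^3\le K^3\big(1+\tfrac12\varepsilon^2\big).\tag{9}$$

Write $\operatorname{Var}_I$ for variance under the uniform distribution on $I$, and let $I(t)$ be a new cell containing $t$. The variance of $\cos\pi s$ on $[s_{k-1},s_k]$ is $\frac12+O(\varepsilon^2)$, and $2\pi^2<20$. So for small fixed $\varepsilon$ and large $M$, uniformly in $t$,
$$\operatorname{Var}_{I(t)}w'\ge\frac{\varepsilon^2\sigma(t)^2}{20\,(M\Phi'(t))^2},\qquad\operatorname{Var}_{I(t)}v'=\frac{v''(t)^2+o(1)}{12\,(M\Phi'(t))^2}.\tag{10}$$
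The second statement holds for each fixed path $v$.

*Lines crossing twice in one cell.* Fix $v$ and $\eta$, and put $h=v+\eta w$. Identify the line $x\mapsto\alpha+\beta x$ with the point $(\alpha,\beta)$. The zeros of $\tilde u$ are the intersections of the graph of $h$ with the line $-(\xi_0,\xi_1)$. This line has the standard normal density $\gamma$ on $\mathbb R^2$.

Suppose that $h''$ has no zero on a cell $I$. Let $\bar\beta$ be the slope of the chord, that is, the mean of $h'$ on $I$. Let $S_I$ be the set of lines that pass through some $(t,h(t))$, with $t$ interior to $I$, and have slope strictly between $\bar\beta$ and $h'(t)$.

By strict convexity or concavity, each such line determines $t$ and crosses the graph twice inside $I$. So $F_M(\tilde u)$ occurs if the random line lies in $S_I$. The map $(t,\beta)\mapsto(h(t)-\beta t,\beta)$ has Jacobian $|h'(t)-\beta|$, and therefore
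$$\operatorname{area}(S_I)=\tfrac12\int_I(h'-\bar\beta)^2=\tfrac12\,|I|\operatorname{Var}_Ih'.\tag{11}$$

*Disjointness.* Let $\ell(t)=(v(t)-tv'(t),\,v'(t))$ be the tangent line of $v$ at $t$, and let
$$U=\{t\in(0,1):\ |v''(t)|>\varepsilon|\eta|\sigma(t)\}.$$
The vectors $\ell'(t)=v''(t)(-t,1)$ at two distinct points of $U$ are linearly independent. By the inverse function theorem, the pairs $t_1\ne t_2$ in $U$ with $\ell(t_1)=\ell(t_2)$ are isolated, hence countable. So $U$ is exhausted in measure by compact sets $T$ on which $\ell$ is injective.

Fix such a $T$. For large $M$, the function $h''$ has no zero in a fixed neighbourhood of $T$. Since $h\to v$ in $C^1$, every line in $S_{I(t)}$ is within $o(1)$ of $\ell(t)$, uniformly for $t\in T$.

For large $M$, the sets $S_I$ of the cells meeting $T$ are pairwise disjoint. Otherwise, along a subsequence, two distinct cells sharing a line would converge to points $t_1,t_2\in T$. Then $\ell(t_1)=\ell(t_2)$, so $t_1=t_2$. The shared line would meet a strictly convex or concave arc four times, which is impossible.

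*The lower bound.* By (11) and disjointness,
$$\mathbb P(F_M(\tilde u)\mid v,\eta)\ge\frac{1-o(1)}2\int_T\gamma(\ell(t))\operatorname{Var}_{I(t)}(v'+\eta w')\,dt.$$
Averaging over the sign of $\eta$ removes the cross term in the variance. Apply (10), and then let $T$ exhaust $U$. This gives
$$\liminf_{M\to\infty}M^2\,\mathbb P\big(F_M(\tilde u)\,\big|\,v,|\eta|\big)\ge\int_U\gamma(\ell(t))\,\frac{v''(t)^2+\frac35\varepsilon^2\eta^2\sigma(t)^2}{24\,\Phi'(t)^2}\,dt.$$

Given $v$, the density of $(u(t),u'(t))$ at $0$ is $\gamma(\ell(t))$. So weighting an expectation by $\gamma(\ell(t))$ amounts to multiplying by $p_t(0)$ and conditioning on $u(t)=u'(t)=0$. Under this conditioning, $v''(t)=u''(t)$ has the law of $\sigma(t)\zeta$, where $\zeta$ is standard normal and independent of $\eta$.

Fatou's lemma, (5) and the identity $\int_0^1C/\Phi'^2=K^3$ now give
$$\begin{aligned}
\liminf_{M\to\infty}M^2\,\mathbb P(F_M(\tilde u))&\ge K^3\,\mathbb E\Big[\big(\zeta^2+\tfrac35\varepsilon^2\eta^2\big)\mathbf 1_{\{|\zeta|>\varepsilon|\eta|\}}\Big]\\
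&=K^3\big(1+\tfrac35\varepsilon^2-O(\varepsilon^3)\big).
\end{aligned}$$
For small $\varepsilon$ this exceeds the bound in (9). ∎

*Proof of Theorem 2.* Start with $u_0=\xi_0+\xi_1x+\eta_0x^2/2$. By Lemma 4, we can successively choose $u_n=u_{n-1}+\eta_nw_n$ and increasing integers $M_n$ such that
$$M_n^2\,\mathbb P(F_{M_n}(u_n))>K(u_n)^3+\rho_{M_n}.\tag{12}$$

There is $r_n>0$ such that (12) remains true after adding to $u_n$ any tail with $\sum_{j>n}\|w_j\|_{C^2}\le r_n$. Indeed, as this sum tends to $0$, the matrix $\mathcal R$ converges uniformly. Hence $K$ and the $M_n$-cell guided grid converge. The paths converge uniformly in probability. Since $F_{M_n}$ is an open condition on the path and the grid, its probability is lower semicontinuous.

At step $j$, take $\varepsilon$ so small that
$$\|w_j\|_{C^2}\le2^{-j}\min(1,r_1,\dots,r_{j-1}),\qquad\sup|w_j^{(k)}|\,\sup|w_j^{(l)}|\le2^{-j}\quad(k+l\le4).$$
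The derivative bounds in Lemma 4 allow this uniformly in $M$. The resulting process (8) satisfies (H), and it satisfies (12) in place of $u_n$ for every $n$. Its covariance
$$R(x,y)=1+xy+\tfrac14x^2y^2+\sum_{j\ge1}w_j(x)w_j(y)$$
belongs to $C^4([0,1]^2)$. ∎
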